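# Conforming immersed finite element de Rham complexes of arbitrary order, and optimal convergence for three-dimensional Maxwell interface problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct conforming finite element de Rham complexes on simplicial meshes that do not fit a smooth interface, in every dimension and of every order. The spaces have exactly the standard Lagrange, Nédélec and Raviart–Thomas degrees of freedom. They admit uniformly $L^2$-bounded commuting projections and approximate piecewise smooth fields optimally, however the interface cuts the mesh. For three-dimensional Maxwell interface problems, the plain Galerkin method therefore converges optimally without penalties and is spectrally correct. At lowest order, piecewise $H^1(\operatorname{curl})$ regularity suffices. Some basis functions near the interface have enlarged supports, and we show that this cannot be avoided at lowest order.

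## 1. Introduction

Consider the problem of finding $u\in H_0(\operatorname{curl};\Omega)$ such that
$$
b(u,v):=(\alpha\operatorname{curl}u,\operatorname{curl}v)+(\beta u,v)=(f,v)\qquad\forall v\in H_0(\operatorname{curl};\Omega),\tag{1}
$$
where $\alpha$ and $\beta$ jump across a surface $\Gamma$. Immersed finite element (IFE) methods use a mesh that ignores $\Gamma$. They keep the standard unknowns and modify the shape functions near $\Gamma$. To our knowledge, no such edge element method has been proved stable and optimally convergent for (1) in three dimensions, even at lowest order. We construct one for every order.

### 1.1 Previous results

On fitted meshes, lowest-order edge elements converge at rate $O(h)$ under piecewise $H^1(\operatorname{curl})$ regularity [HLZ]. For unfitted meshes, the best results we know are the following.

* **Immersed edge elements.** Guo, Lin and Zou [GLZ] analyse a lowest-order Petrov–Galerkin method in two dimensions and prove its inf-sup condition under additional assumptions. Chen, Guo and Zou [CGZ] construct a nonconforming lowest-order complex in three dimensions, on trirectangular and regular tetrahedra. They prove optimal approximation and test the inf-sup condition numerically.
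* **Methods with additional unknowns.** These include local subdivision [CXZ], immersed virtual elements [CCG] and interface penalties [LZZZ]. Penalties can cost an order of convergence for edge elements [CHO].
* **Time-harmonic problems.** Chen, Li, Lyu and Xiang [CLLX] prove high-order estimates for a mixed discontinuous Galerkin method with cell merging, using piecewise $H^2$ regularity. They note that their nonconforming spaces lack the key property of edge elements: discretely divergence-free fields are close to divergence-free ones.
* **Scalar problems.** The arbitrary-order IFE methods in [GL, LMZ] are two-dimensional and use penalties. Conforming scalar methods with the standard number of unknowns include [LLW, CGH, ZCBB]. The method of [CGH] is contrast-robust, two-dimensional and of first order.

### 1.2 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polyhedron. Let $\Gamma\subset\Omega$ be a smooth compact hypersurface without boundary that separates $\Omega$ into $\Omega^+$ and $\Omega^-$. Either part may be the inner one.

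Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega^+$. Put
$$\nu=\nabla\rho,\qquad \rho_+=\max(\rho,0),\qquad \chi=1_{\Omega^+},\qquad U_t=\{|\rho|<t\}.$$
Fix $\delta>0$ such that $\overline{U_\delta}\subset\Omega$ is a tubular neighbourhood of $\Gamma$.

The mesh is simplicial, shape-regular and quasi-uniform. Its elements are closed and have diameter at most $h\le h_0$. **Nothing is assumed about how $\Gamma$ cuts the elements.** Fix an integer $r\ge1$. Unless stated otherwise, $h_0$ and the constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $\Gamma$, $r$ and the mesh regularity constants.

We use differential forms [AFW]. The space $H_0\Lambda^k$ consists of the $L^2$ $k$-forms with $du\in L^2$ and zero trace on $\partial\Omega$. The standard finite element spaces are
$$V^k=\mathcal P_r^-\Lambda^k(\mathcal T_h)\cap H_0\Lambda^k .$$
For $n=3$ these are the Lagrange, first-kind Nédélec, Raviart–Thomas and discontinuous spaces, and $d$ is grad, curl or div.

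We write $\|\cdot\|_D$, $\|\cdot\|_{j,D}$ and $\|\cdot\|_{\infty,D}$ for the $L^2$, $H^j$ and supremum norms, omitting $D$ when $D=\Omega$. Set
$$
\|u\|_{j,\pm}=\|u\|_{j,\Omega^+}+\|u\|_{j,\Omega^-},\qquad 
\|u\|_*=\|u\|_{r,\pm}+\|du\|_{r,\pm},
$$
and $\mathcal H^k=\{u\in H_0\Lambda^k:\|u\|_*<\infty\}$.

### 1.3 New results

**Theorem 1.** There is an explicit local linear operator $N$, depending only on $\Gamma$, $r$ and the mesh, such that the spaces $X^k=(I+N)V^k$, $0\le k\le n$, have the following properties.

(a) $X^k\subset H_0\Lambda^k$, and $I+N:V^\bullet\to X^\bullet$ is an isomorphism of complexes. Moreover $\|(I+N)v\|\simeq\|v\|$ and $\|d(I+N)v\|\simeq\|dv\|$.

(b) The canonical degrees of freedom of $V^k$ are unisolvent on $X^k$. The dual basis functions have supports of diameter $O(h)$. Only those within distance $O(h)$ of $\Gamma$ differ from the standard ones.

(c) There are uniformly bounded projections $J:L^2\Lambda^k\to X^k$ with $dJ=Jd$ on $H_0\Lambda^k$. For every $u\in L^2\Lambda^k$, $Ju\to u$ in $L^2$ as $h\to0$.

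(d) For $u\in\mathcal H^k$,
$$\|u-Ju\|\lesssim h^r\|u\|_*,\qquad \|d(u-Ju)\|\lesssim h^r\|du\|_{r,\pm}.$$

**Theorem 2.** Let $n=3$, and let $\alpha,\beta$ be bounded, symmetric, uniformly positive definite matrix fields. In (a), (c) and (d), the constants may also depend on the coefficients and on the frequency or eigenvalue concerned.

(a) If the solution of (1) lies in $\mathcal H^1$, its Galerkin approximation $u_h\in X^1$ satisfies
$$\|u-u_h\|_{H(\operatorname{curl})}\lesssim h^r\|u\|_* .$$

(b) Suppose in addition that the coefficients are piecewise constant scalars with $\alpha^-\ge\alpha^+$ and $\beta^-\ge\beta^+$. Then, with a constant independent of the coefficients,
$$b(u-u_h,u-u_h)\lesssim h^{2r}\sum_\pm\Big((\alpha^\pm+\beta^\pm)\|\operatorname{curl}u\|_{r,\Omega^\pm}^2+\beta^\pm\|u\|_{r,\Omega^\pm}^2\Big).$$

(c) Replace $\beta$ in (1) by $-\omega^2\beta$, where $\omega^2>0$ is not a Maxwell eigenvalue. For small $h$, the Galerkin problem is uniquely solvable and quasi-optimal in $H(\operatorname{curl})$. In particular, the estimate in (a) holds.

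(d) The positive Galerkin eigenvalues of $\operatorname{curl}(\alpha\operatorname{curl}u)=\lambda\beta u$ in $X^1$ converge to the exact ones, with the correct multiplicities and no spurious modes. The eigenvalue error is $O(h^{2r})$ if the eigenspace lies in $\mathcal H^1$.

**Corollary 3.** Let $n\ge2$. Let $u\in\mathcal H^0$ solve $-\operatorname{div}(\beta\nabla u)=f$ with piecewise constant $\beta>0$, the sides being labelled so that $\beta^-\ge\beta^+$. The Galerkin solution in $X^0$ satisfies, with a constant independent of $\beta$,
$$\|\beta^{1/2}\nabla(u-u_h)\|^2\lesssim h^{2r}\sum_\pm\beta^\pm\|\nabla u\|^2_{r,\Omega^\pm}.$$

Let $\phi_i$ be the standard Nédélec basis. By Theorem 1(a), the matrix of (1) in the basis $(I+N)\phi_i$ is spectrally equivalent to the standard matrix, uniformly in $h$ and in the cuts. Optimal preconditioners such as [HX] therefore apply unchanged.

### 1.4 The idea and its sources

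Related to ours is the work of Ji, Wang, Chen and Li [JWCL] on scalar problems in two dimensions. They show that even mean-zero jumps of IFE functions across cut edges can reduce the rate to $h^{1/2}$. In their Appendix A they expand the interpolation error in auxiliary functions $z-I_hz$, each of which carries one interface jump and has zero degrees of freedom. The coefficients are jumps between polynomial approximations of the two one-sided extensions of the solution.

The definition of our space resembles this device of analysis. We glue jump-carrying functions into a conforming potential $Pu$ and set $N=dP+Pd$, which commutes with $d$ automatically. The jumps are read from elements on which the correction vanishes. This gives $N^2=0$, and stability follows.

Enrichment by distance functions comes from extended and generalized finite elements [MCCR, BB]. Extrapolation from uncut cells is used in aggregated finite elements [BVM]. Expressing enrichment coefficients through standard unknowns appears in [ZCBB]. Unlike classical IFE spaces, ours do not impose the flux conditions, so they do not depend on the coefficients.

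## 2. Standard tools

Let $\Pi$ and $\widehat\Pi$ be the canonical interpolants onto the piecewise $\mathcal P_r^-\Lambda^k$ and $\mathcal P_r\Lambda^k$ forms. Their degrees of freedom are moments of traces on subsimplices. We use the following facts [AFW].

* We have $\mathcal P_{r-1}\Lambda^k\subset\mathcal P_r^-\Lambda^k\subset\mathcal P_r\Lambda^k$, and $d\Pi=\Pi d$ on forms that are smooth on an element.
* Both interpolants act elementwise and are uniformly bounded in $\|\cdot\|_{\infty,T}$. They map elementwise continuous forms with single-valued traces to conforming forms.
* Setting to zero the degrees of freedom on chosen subsimplices is a uniformly $L^2(T)$-bounded operation on $\mathcal P_r^-\Lambda^k(T)$, by scaling.

The first fact implies
$$d(I-\Pi)\xi=0\qquad\text{for }\xi\in\mathcal P_r\Lambda^k(T).\tag{2}$$

There are uniformly bounded projections $\pi:L^2\Lambda^k\to V^k$ that commute with $d$ on $H_0\Lambda^k$ and converge strongly to the identity. They satisfy
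$$\|g-\pi g\|\lesssim h^r\|g\|_{r,\Omega}\qquad\text{for }g\in H^r\Lambda^k\cap H_0\Lambda^k;\tag{3}$$
see [CW] and [AFW, §§5–6].

On $U_\delta$, define the normal contraction and an associated average by
$$F_\tau(x)=x-(1-\tau)\rho(x)\nu(x),\qquad Kw=\int_0^1F_\tau^*(\iota_\nu w)\,d\tau ,$$
where $\iota_\nu$ is contraction with $\nu$. The maps $F_\tau$ are smooth uniformly in $\tau\in[0,1]$. For $\tau>0$ they are injective, with Jacobian $\gtrsim\tau$. Since $\int_0^1\tau^{-1/2}d\tau<\infty$, the chain rule and Minkowski's inequality give, for $0\le j\le r$,
$$\|Kw\|_{j,D}\lesssim\|w\|_{j,D'},\qquad \|Kw\|_{W^{j,\infty}(D)}\lesssim\|w\|_{W^{j,\infty}(D')},\tag{4}$$
whenever $F_\tau(D)\subset D'\subset U_\delta$ for all $\tau$.

Cartan's homotopy formula reads $w-F_0^*w=d(\rho Kw)+\rho K\,dw$. It extends to $w\in H^1$ by density. Hence
$$w=d(\rho Kw)+\rho K\,dw\qquad\text{if }\operatorname{tr}_\Gamma w=0.\tag{5}$$

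## 3. The construction

Call an element *cut* if it meets $\Gamma$. Let $\lambda_z$ be the hat function of the vertex $z$, and let $\eta$ be the sum of the $\lambda_z$ over all vertices of cut elements. Call $T$ *active* if $\eta|_T\not\equiv0$. Then $\eta=1$ on cut elements, and $|\rho|\le2h$ on active elements.

**Step 1: recover the jump.** Let $z$ be a vertex of an active element, and let $z^*$ be its closest point on $\Gamma$. Choose *anchor* elements $T_z^\pm$ containing the points $z^*\pm4h\nu(z^*)$. On $T_z^\pm$ we have $3h\le\pm\rho\le5h$, so anchors are disjoint from active elements.

Let $B_z'$ and $B_z$ be the closed balls about $z^*$ of radii $4h$ and $8h$. The ball $B_z'$ contains the $h$-neighbourhood of every element with vertex $z$. The ball $B_z$ contains both anchors and all the sets $F_\tau(B_z')$. These balls have bounded overlap, and they lie in $U_{\delta/2}$ for small $h$.

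Let $u\in L^2\Lambda^k$ with $k\ge1$. Let $p_z^\pm(u)\in\mathcal P_{r-1}\Lambda^k$ be the weighted $L^2(T_z^\pm)$ projection of $u$. The weight is the product of the barycentric coordinates of $T_z^\pm$. Regard $p_z^\pm(u)$ as polynomials on $\mathbb R^n$, and define
$$q_z(u)=\text{the Taylor polynomial of degree }r-1\text{ at }z^*\text{ of }K\big(p_z^+(u)-p_z^-(u)\big),$$
$$a_h(u)=\sum_z\lambda_z\,q_z(u).$$
Thus $a_h(u)$ is a continuous, piecewise polynomial $(k-1)$-form of degree at most $r$.

**Step 2: localize.** For a Lipschitz form $y$, put
$$\mathcal By=\eta\,(y-\widehat\Pi y)+\widehat\Pi\big(\eta\,(y-\Pi y)\big)+\Pi(\eta y).\tag{6}$$
This form is conforming. It equals $y$ on cut elements and vanishes on every element where $\eta\equiv0$ or $y\equiv0$. The two interpolants are used so that, through (2), differentiating $\eta$ will not cost an order of accuracy.

On each element, $\mathcal By-\eta y$ is a polynomial of degree at most $r+1$ with supremum norm $\lesssim\|y\|_{\infty,T}$. An inverse estimate gives
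$$\|\mathcal By\|_T+h\|d\mathcal By\|_T\lesssim h^{n/2}\|y\|_{\infty,T}+h\|dy\|_T.\tag{7}$$

**Step 3: define the correction.** Set
$$Pu=\mathcal B\big(\rho_+a_h(u)\big),\qquad N=dP+Pd,$$
with $P=0$ on forms of degree $0$ and $n+1$.

**Example.** Let $n=3$ and $r=k=1$. On a cut element, the modified edge element function is
$$(I+N)v=v+\nabla\Big(\rho_+\sum_z\lambda_z\,[v]_z\cdot\nu(z^*)\Big)+\rho_+\sum_z\lambda_z\,[\operatorname{curl}v]_z\times\nu(z^*).$$
Here $[\cdot]_z$ is the value at the barycentre of $T_z^+$ minus the value at the barycentre of $T_z^-$.

## 4. Stability

**Lemma 4.** The operator $N$ maps $H_0\Lambda^k$ into itself and satisfies
$$dN=Nd,\qquad N^2=0,\qquad \|Nu\|\lesssim\|u\|_{U_{6h}}.$$
It therefore extends to $L^2\Lambda^k$. The form $Nu$ vanishes on $\Omega^-$ and on inactive elements.

*Proof.* By Step 2, $Pu$ is conforming and vanishes on $\Omega^-$ and on inactive elements. This gives the mapping and support properties. Also $dN=dPd=Nd$.

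The operator $P$ depends only on values on the anchors. Both $Nu$ and $dNu$ vanish there, so $N^2=0$.

For the bound, scaling gives
$$\|p_z^\pm(u)\|_{\infty,B_z}\lesssim h^{-n/2}\|u\|_{T_z^\pm},\qquad
\|p_z^\pm(du)\|_{\infty,B_z}\lesssim h^{-1-n/2}\|u\|_{T_z^\pm}.$$
In the second estimate we integrated by parts, using that the weight vanishes on $\partial T_z^\pm$. By (4) and inverse estimates, $\|q_z\|_{\infty,B_z'}\lesssim\|p_z^+-p_z^-\|_{\infty,B_z}$. Hence
$$\sum_{T\text{ active}}h^n\Big(\|a_h(u)\|_{\infty,T}^2+h^2\|a_h(du)\|_{\infty,T}^2\Big)\lesssim\|u\|^2_{U_{6h}}.\tag{8}$$
On active elements, $\rho_+\le2h$ and $|\nabla\rho_+|\le1$. So (7) and an inverse estimate yield
$$\|Pu\|_T+h\|dPu\|_T\lesssim h^{1+n/2}\|a_h(u)\|_{\infty,T}.$$
Apply this to $u$ and to $du$, and use (8). We obtain $\|dPu\|+\|P\,du\|\lesssim\|u\|_{U_{6h}}$. ∎

**Proof of Theorem 1(a) and (c).** By Lemma 4, $I+N$ and $I-N$ are inverse to each other, commute with $d$, and are uniformly bounded in $L^2$. This proves (a). It also shows that
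$$J=(I+N)\,\pi\,(I-N)$$
is a uniformly bounded commuting projection onto $X^k$. Since $I-J=(I+N)(I-\pi)(I-N)$,
$$\|u-Ju\|\lesssim\|u-\pi u\|+\|u\|_{U_{6h}}\to0 .\qquad∎$$

**Proof of Theorem 1(b).** We first check that the degrees of freedom are defined on $X^k$. For $v\in V^k$ we can write
$$Nv=c_0+\chi\big(d(\rho c_1)+\rho c_2\big),$$
where the $c_i$ are piecewise polynomial forms with single-valued traces. Let $\sigma$ be a subsimplex. The differential of $\rho|_\sigma$ vanishes almost everywhere on $\sigma\cap\Gamma$, with respect to the measure of $\sigma$. The two smooth branches of $Nv$ have the same trace at those points. So $Nv$ has a bounded, single-valued trace on $\sigma$, and $\Pi Nv\in V^k$ is defined.

The form $\Pi Nv$ vanishes on inactive elements, and in particular on the anchors. Thus $N\Pi Nv=0$. It follows that $\Pi(I+N)=I+\Pi N$ is invertible on $V^k$, with inverse $I-\Pi N$. This is unisolvence.

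The dual basis function corresponding to a standard basis function $\phi$ is
$$(I+N)(I-\Pi N)\phi=\phi+(I-\Pi)N\phi .$$
The correction is supported in the stars of those vertices $z$ that have an anchor in $\operatorname{supp}\phi$. This proves the support statements. ∎

## 5. Approximation

Throughout this section, $u\in\mathcal H^k$. Then $du\in\mathcal H^{k+1}$ and $\|du\|_*=\|du\|_{r,\pm}$.

### 5.1 Splitting off the jump

Let $R_j=F_{-1/j}$ for $1\le j\le r+1$. Choose $c_j$ such that $\sum_jc_j(-1/j)^i=1$ for $0\le i\le r$. Define $u^\pm=u$ on $\Omega^\pm$ and $u^\pm=\sum_jc_jR_j^*u$ on $U_\delta\cap\Omega^\mp$.

In tubular coordinates $(s,t)$, with $t=\rho$, a coefficient $g$ of $u$ is extended by $\sum_jc_jg(s,-t/j)$. If its term contains $dt$, each summand has the additional factor $-1/j$. In both cases, the normal derivatives of order less than $r$ match at $t=0$. Since pullbacks commute with $d$,
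$$\|u^\pm\|_{r,\Omega^\pm\cup U_\delta}\lesssim\|u\|_{r,\Omega^\pm},\qquad d(u^\pm)=(du)^\pm.\tag{9}$$

Put $w=u^+-u^-$ on $U_\delta$. Because $u$ is conforming, $\operatorname{tr}_\Gamma w=0$. Fix $\zeta\in C_c^\infty(U_\delta)$ with $\zeta=1$ on $U_{\delta/2}$, and define
$$a(u)=\zeta Kw,\qquad Au=\rho\,a(u),\qquad Su=\rho_+a(u),\qquad u_0=u-dSu-S\,du.$$
By (5),
$$dAu+A\,du=\zeta w+d\zeta\wedge\rho Kw.$$
Together with (4) and (9), this gives
$$\|Au\|_{r,\mathbb R^n}+\|dAu\|_{r,\mathbb R^n}\lesssim\|u\|_*.\tag{10}$$
It also gives $u_0=u-\chi(\zeta w+d\zeta\wedge\rho Kw)$. Hence $u_0\in H^r\Lambda^k\cap H_0\Lambda^k$, and
$$u_0=u^-\text{ on }\Omega^-\cup U_{\delta/2},\qquad \|u_0\|_{r,\Omega}\lesssim\|u\|_{r,\pm},\qquad du_0=(du)_0.\tag{11}$$

### 5.2 Accuracy of the recovered jump

Let $k\ge1$. Write $a=a(u)$, $a_h=a_h(u)$ and $q_z=q_z(u)$. For an active element $T$, set
$$m_T=\sum_{z\text{ vertex of }T}\big(\|u^+\|_{r,B_z}+\|u^-\|_{r,B_z}\big),\qquad \mu_T=h^{-n/2}m_T.$$
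By (9) and bounded overlap, $\sum_Tm_T^2\lesssim\|u\|_{r,\pm}^2$.

**Lemma 5.** For every vertex $z$ of an active element $T$ and for $0\le j\le r$,
$$\|a-q_z\|_{j,B_z'}+\|a-a_h\|_{j,T}\lesssim h^{r-j}m_T,$$
$$\|q_z\|_{W^{r+1,\infty}(B_z')}+\|a_h\|_{W^{r+1,\infty}(T)}\lesssim\mu_T.$$

*Proof.* The maps $p_z^\pm$ are uniformly bounded on $L^2(B_z)$ and reproduce $\mathcal P_{r-1}\Lambda^k$. Moreover $p_z^\pm(u)=p_z^\pm(u^\pm)$. For $p=p_z^+(u)-p_z^-(u)$, the Bramble–Hilbert lemma therefore gives
$$\|w-p\|_{j,B_z}\lesssim h^{r-j}m_T.$$
In particular $\|p\|_{r,B_z}\lesssim m_T$. An inverse estimate applied to each derivative gives $\|p\|_{W^{r,\infty}(B_z)}\lesssim\mu_T$.

On $B_z'$ we have $a-q_z=K(w-p)+(Kp-q_z)$. By (4) and Taylor's theorem, both terms have $H^j$ norm $\lesssim h^{r-j}m_T$. On $T$ we have $a-a_h=\sum_z\lambda_z(a-q_z)$, so the product rule completes the first estimate.

By (4), $\|a\|_{r,B_z'}\lesssim m_T$. The case $j=r$ now gives $\|q_z\|_{r,B_z'}+\|a_h\|_{r,T}\lesssim m_T$. Both forms are polynomials of degree at most $r$, so the second estimate follows by inverse estimates. ∎

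### 5.3 The main estimate

The next lemma says that the discrete potential $Pu$ agrees with the exact potential $Su$, up to a standard finite element form and an error of optimal order.

**Lemma 6.** For $k\ge1$ there is a form $Z(u)\in V^{k-1}$, vanishing on $\Omega^-$, such that $e(u)=Su-Pu-Z(u)$ satisfies
$$\|e(u)\|+\|de(u)\|\lesssim h^r\|u\|_*.$$

*Proof.* Fix a smooth kernel supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,r$. Let $M$ be convolution with this kernel rescaled to radius $h$. Then $M$ commutes with $d$ and reproduces polynomials of degree at most $r$. It also satisfies $\|Mg\|_{\infty,T}\lesssim h^{-n/2}\|g\|_{\widetilde T}$, where $\widetilde T$ is the $h$-neighbourhood of $T$.

Put $Q=\Pi M$. For small $h$ we have $QAu\in V^{k-1}$. Since $Q$ commutes with $d$, the Bramble–Hilbert lemma and (10) give
$$\|(I-Q)Au\|+\|d(I-Q)Au\|\lesssim h^r\|u\|_*.\tag{12}$$

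Let $\mathcal G$ be the set of elements on which $\rho\le0$ somewhere. Define $Z=Z(u)$ by its degrees of freedom. They are zero on all subsimplices of elements of $\mathcal G$, and they equal those of $QAu-\Pi Pu$ on all other subsimplices. Then $Z=0$ on $\Omega^-$. We estimate $e=e(u)$ on three kinds of elements.

*Case 1: $T\in\mathcal G$.* If $T$ is uncut, then $e=0$ on $T$. If $T$ is cut, then $e=\rho_+(a-a_h)$. Lemma 5 with $j=0,1$ gives $\|e\|_T+\|de\|_T\lesssim h^rm_T$.

*Case 2: $T\notin\mathcal G$ is inactive.* Then $T$ meets no element of $\mathcal G$, and $Pu=0$ on $T$. Hence $e=(I-Q)Au$ on $T$, and (12) applies.

*Case 3: $T\notin\mathcal G$ is active.* The form $y=\rho_+a_h$ equals $\rho a_h$ on $T$ and is smooth there. By Lemma 5, $\|y\|_{W^{r+1,\infty}(T)}\lesssim\mu_T$. Put $\varepsilon=Z+\Pi\mathcal By-\Pi y$. Then, on $T$,
$$e=\rho(a-a_h)+(I-\Pi)y-(I-\Pi)\mathcal By-\varepsilon.\tag{13}$$
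We show that each of the four terms, and its exterior derivative, has $L^2(T)$ norm $\lesssim h^rm_T$.

The first term is handled as in Case 1. For the second, use Taylor's theorem and $d(I-\Pi)y=(I-\Pi)dy$.

For the third term, (6) gives
$$(I-\Pi)\mathcal By=(I-\Pi)g+(I-\Pi)\xi,\qquad g=\eta(y-\widehat\Pi y),\quad \xi=\widehat\Pi\big(\eta(y-\Pi y)\big).$$
Since $\widehat\Pi$ reproduces all polynomial forms of degree $r$,
$$\|g\|_{\infty,T}+h\|dg\|_{\infty,T}\lesssim h^{r+1}\mu_T.$$
The same bound holds for $(I-\Pi)g$, because $\Pi$ is bounded and commutes with $d$. Next, $\|\xi\|_{\infty,T}\lesssim h^r\mu_T$, and $d(I-\Pi)\xi=0$ by (2). This bounds the third term.

It remains to bound $\varepsilon\in\mathcal P_r^-\Lambda^{k-1}(T)$. Suppose a subsimplex of $T$ belongs to an element of $\mathcal G$. That element must be cut, so $\mathcal By=y$ and $Z=0$ on it. The degrees of freedom of $\varepsilon$ on this subsimplex therefore vanish. On all other subsimplices they equal those of $M(\rho a)-y$. For any vertex $z$ of $T$,
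$$M(\rho a)-y=M\big(\rho(a-q_z)\big)+(M-I)(\rho q_z)+\rho(q_z-a_h).$$
Each summand has supremum norm $\lesssim h^{r+1}\mu_T$ on $T$:

* For the first, use Lemma 5 and $|\rho|\le4h$ on $B_z'$.
* For the second, use Lemma 5 and the reproduction of polynomials of degree $r$ by $M$.
* For the third, use Lemma 5, $|\rho|\le 2h$ and an inverse estimate.

Hence $\|\varepsilon\|_T+h\|d\varepsilon\|_T\lesssim h^{r+1}m_T$.

Summing the squared estimates over all elements proves the lemma. ∎

For forms of degree $0$ or $n+1$, set $Z=e=0$.

**Proposition 7.** For $u\in\mathcal H^k$ and any $v_0\in V^k$, there is $u_I\in X^k$ with $u_I=v_0$ on $\Omega^-$ and
$$\|u-u_I\|\lesssim\|u_0-v_0\|+h^r\|u\|_*,$$
$$\|d(u-u_I)\|\lesssim\|d(u_0-v_0)\|+h^r\|du\|_{r,\pm}.$$

*Proof.* Take $v=v_0+dZ(u)+Z(du)$ and $u_I=(I+N)v$. By Lemmas 4 and 6, $u_I=v_0$ on $\Omega^-$. Since $(I-N)u=u_0+d(S-P)u+(S-P)du$,
$$u-u_I=(I+N)\big((I-N)u-v\big)=(I+N)\big(u_0-v_0+de(u)+e(du)\big).\tag{14}$$
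Applying $d$ gives $d(u-u_I)=(I+N)\big(d(u_0-v_0)+de(du)\big)$. Both estimates follow from Lemma 4 and from Lemma 6 applied to $u$ and $du$. ∎

**Proof of Theorem 1(d).** Take $v_0=\pi u_0$ and use (3) and (11). Since $J$ is a bounded projection, $\|u-Ju\|\lesssim\|u-u_I\|\lesssim h^r\|u\|_*$. Apply this estimate to $du$ and use $dJ=Jd$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Part (a)** follows from Céa's lemma and Theorem 1(d).

**Part (b).** In Proposition 7, take the Nédélec interpolant $v_0=\Pi u_0$. It satisfies the elementwise estimates [Mo, Theorem 5.41 and its proof]
$$\|u_0-v_0\|_T\lesssim h^r\big(\|u_0\|_{r,T}+\|du_0\|_{r,T}\big),\qquad \|d(u_0-v_0)\|_T\lesssim h^r\|du_0\|_{r,T}.$$
On every element meeting $\Omega^-$ we have $u_0=u^-$. On $\Omega^-$ we have $u-u_I=u_0-v_0$. So (9) gives
$$\|u-u_I\|_{\Omega^-}\lesssim h^r\big(\|u\|_{r,\Omega^-}+\|du\|_{r,\Omega^-}\big),\qquad 
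\|d(u-u_I)\|_{\Omega^-}\lesssim h^r\|du\|_{r,\Omega^-}.$$
On $\Omega^+$, Proposition 7 and (11) bound these two errors by $h^r\|u\|_*$ and $h^r\|du\|_{r,\pm}$, respectively. Multiply the squared estimates by the coefficients, and use $\alpha^+\le\alpha^-$ and $\beta^+\le\beta^-$. This gives the claimed bound for $u-u_I$. The Galerkin solution minimizes the energy error, so (b) follows.

**Corollary 3** follows in the same way, using only the estimates for $d$. Take $v_0$ to be the Scott–Zhang interpolant of $u_0$ [SZ]. Its gradient error on $T$ is $\lesssim h^r\|\nabla u_0\|_{r,\omega_T}$, where $\omega_T$ is the patch of $T$.

**Parts (c) and (d).** With $J$ available, the classical argument for edge elements applies (cf. [Mo, AFW]). We include it for completeness.

Let $W$ be the $(\beta\cdot,\cdot)$-orthogonal complement of the curl-free fields in $H_0(\operatorname{curl})$. Let $W_h$ be the corresponding complement within $X^1$. The embedding $W\subset L^2$ is compact [We], and hence $\|w\|\lesssim\|\operatorname{curl}w\|$ on $W$.

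Given $w_h\in W_h$, let $w\in W$ have the same curl. Then $w_h-Jw$ is a curl-free element of $X^1$, so it is $\beta$-orthogonal to both $w_h$ and $w$. Consequently
$$\|w_h-w\|\lesssim\|w-Jw\|\le\epsilon_h\|\operatorname{curl}w_h\|,\qquad\epsilon_h\to0.\tag{15}$$
Here we used that the uniformly bounded operators $J$ converge to $I$ uniformly on compact subsets of $L^2$. In particular $\|w_h\|\lesssim\|\operatorname{curl}w_h\|$, so the positive discrete eigenvalues stay away from zero.

Define $G:L^2\to H_0(\operatorname{curl})$ by $b(Gf,v)=(\beta f,v)$, and let $G_h$ be its Galerkin approximation in $X^1$. By Theorem 1(c), the spaces $X^1$ are asymptotically dense in $H_0(\operatorname{curl})$. Thus $G_h\to G$ strongly, with uniform bounds.

Both operators are the identity on curl-free elements of $X^1$. For $w_h\in W_h$, write
$$(G-G_h)w_h=(G-G_h)(w_h-w)+(G-G_h)w.$$
Using (15) for the first term and compactness for the second, we obtain
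$$\sup_{0\ne v\in X^1}\frac{\|(G-G_h)v\|_{H(\operatorname{curl})}}{\|v\|_{H(\operatorname{curl})}}\to0.\tag{16}$$

On $X^1$, the time-harmonic form is $b\big((I-(1+\omega^2)G_h)\,\cdot\,,\cdot\big)$. The spectrum of $G$ consists of $0$, $1$ and the numbers $(1+\lambda)^{-1}$, where $\lambda$ is a Maxwell eigenvalue. So $I-(1+\omega^2)G$ is invertible. By (16), $I-(1+\omega^2)G_h$ is uniformly bounded below on $X^1$ for small $h$. This is a uniform inf-sup condition, and it proves (c).

Property (16) and asymptotic density are the two hypotheses of Descloux, Nassif and Rappaz [DNR]. Their theorems give the absence of spectral pollution and the convergence of isolated eigenvalues with their multiplicities. For a self-adjoint Galerkin problem, they bound the eigenvalue error by a constant times the squared best-approximation error of the eigenspace. With Theorem 1(d), this proves (d). ∎

## 7. Piecewise polynomial shape functions

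Let $\psi$ be the Lagrange interpolant of $\rho$ of degree $2r-1$ near $\Gamma$. Define $\widetilde Pu=\mathcal B(\psi_+a_h(u))$ and $\widetilde N=d\widetilde P+\widetilde Pd$. On each element, the resulting shape functions are polynomials on either side of $\{\psi=0\}$.

**Proposition 8.** Theorem 1 and Theorem 2(a), (c), (d) hold with $\widetilde N$ in place of $N$.

*Proof.* On active elements, $\psi$ is elementwise smooth, with $|\psi|\lesssim h$ and $|\nabla\psi|\lesssim1$. Section 4 therefore applies unchanged, except that $\widetilde Nu$ need not vanish on $\Omega^-$.

Put $\gamma=\rho_+-\psi_+$. On an active element $T$ we have $|\gamma|\lesssim h^{2r}$. Outside $U_{Ch^{2r}}$, the functions $\rho$ and $\psi$ have the same sign, so $|\nabla\gamma|\lesssim h^{2r-1}$ there. The rest of $T$ has measure $\lesssim h^{n-1+2r}$, and $|\nabla\gamma|\lesssim1$ on it. Hence $\|\nabla\gamma\|_T\lesssim h^{n/2+r-1/2}$.

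We use the strip inequality $\|g\|_{U_t}\lesssim t^{1/2}\|g\|_{1,\pm}$, which follows by integrating the trace inequality over parallel surfaces. Together with (7) and (8), it gives
$$\|(P-\widetilde P)u\|+\|d(P-\widetilde P)u\|\lesssim h^{r-1/2}\|u\|_{U_{6h}}\lesssim h^r\|u\|_{1,\pm}.$$
Thus $\|(N-\widetilde N)u\|\lesssim h^r\|u\|_*$. With $v$ as in (14) and $v_0=\pi u_0$,
$$\|u-(I+\widetilde N)v\|\lesssim\|(I-N)u-v\|+\|(N-\widetilde N)u\|\lesssim h^r\|u\|_*.$$
Theorem 1(d) follows as before. The proofs of Theorem 2(a), (c) and (d) used only Theorem 1. ∎

One may also switch the coefficients in (1) across $\{\psi=0\}$ instead of $\Gamma$, keeping their upper and lower bounds. They then change only in $U_{Ch^{2r}}$. By the strip inequality, the consistency error is $O(h^r\|u\|_*)$, so Theorem 2(a) persists by Strang's lemma. For $r=1$ and piecewise constant coefficients, all matrix entries are then integrals of polynomials over polyhedra.

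## 8. Enlarged supports are necessary

Let $D=(-1,1)^3$, with interface $\{x_3=0\}$ and positive constants $\beta^+\ne\beta^-$. Use the Kuhn triangulation of the grid $h\mathbb Z^3-(0,0,h/2)$. The four fields
$$E_1=e_1,\qquad E_2=e_2,\qquad E_3=\beta^{-1}e_3,\qquad E_4=(-x_2,x_1,0)$$
satisfy all three Maxwell interface conditions for any scalar $\alpha$. That is, $E\times\nu$, $\beta E\cdot\nu$ and $\alpha\operatorname{curl}E\times\nu$ are continuous.

**Proposition 9.** Let $Y_h\subset H(\operatorname{curl};D)$ be spanned by one function per edge, each supported in the elements containing that edge. The functions are otherwise arbitrary. Then, for small $h$,
$$\max_{1\le j\le4}\ \inf_{y\in Y_h}\|E_j-y\|_{H(\operatorname{curl};D)}\ge c(\beta)\,h^{1/2},\qquad c(\beta)>0.$$

*Proof.* In each cut cube contained in $D$, take the face $F$ with scaled local vertices $(0,0,0)$, $(1,0,1)$, $(1,1,1)$. It is shared by two tetrahedra $T,T'$ of that cube. Define four weighted means on $F$, using fixed smooth weights compactly supported in the indicated sets and rescaled with $h$:

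* $\ell_1(y)$ and $\ell_2(y)$ are means of $y\cdot(1,0,1)$ over the lower and upper parts of $F$;
* $\ell_3(y)$ is a mean of $y\cdot e_2$ over $F$;
* $\ell_4(y)$ is a mean of $\operatorname{curl}y\cdot(-1,0,1)$ over $F$.

The first three involve the tangential trace of $y$, and the fourth involves the normal trace of $\operatorname{curl}y$. Green's formula on either $T$ or $T'$ defines them on $H(\operatorname{curl})$. By scaling, and using $\operatorname{div}\operatorname{curl}y=0$ for $\ell_4$,
$$|\ell_i(y)|\lesssim h^{-3/2}\|y\|_{H(\operatorname{curl};T)}.$$

A basis function whose edge is not in $F$ vanishes on $T$ or on $T'$, so every $\ell_i$ annihilates it. For any $y_1,\dots,y_4\in Y_h$, the matrix $(\ell_i(y_j))$ therefore has rank at most three. On the other hand,
$$(\ell_i(E_j))=\begin{pmatrix}1&0&1/\beta^-&*\\1&0&1/\beta^+&*\\0&1&0&*\\0&0&0&2\end{pmatrix}$$
has bounded entries and a fixed nonzero determinant. Its distance from the singular matrices is thus bounded below. Hence $\sum_j\|E_j-y_j\|^2_{H(\operatorname{curl};T)}\ge c\,h^3$. Summing over the $\simeq h^{-2}$ cut cubes proves the claim. ∎

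## 9. Scope

The results concern quasi-uniform meshes, smooth interfaces that do not meet $\partial\Omega$, and exact integration. The constants are not tracked in $r$. Contrast independence for Maxwell's equations is proved only when $\alpha$ and $\beta$ are larger on the same side. Our method differs from the Petrov–Galerkin scheme of [CGZ], and we do not decide the inf-sup condition for that scheme.
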